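\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\asr}{\operatorname{asr}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}

\title[Prestabilization for Chevalley groups]
{A short proof of prestabilization for Chevalley groups of types
$\rB_l$, $\rC_l$, $\rE_l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sinchuk's theorem on the kernel of the
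$\K_1$-stabilization map for Chevalley groups of types $\rB_l$, $\rC_l$, $\rE_l$.
The argument is the same for all these types and uses the hypothesis on the ring
only inside special linear groups. As a result, for $\rE_l$ the absolute stable
rank can be replaced by the ordinary one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative ring with $1$. For a reduced root system $\Phi$
we write $G(\Phi,R)$ for the simply connected Chevalley group, $E(\Phi,R)$ for
its elementary subgroup, and $\K_1(\Phi,R)$ for the pointed set of cosets
$G(\Phi,R)/E(\Phi,R)$. This set is a group if $\Phi$ is irreducible of rank at
least $2$. Every subsystem $\Delta\subseteq\Phi$ gives a stabilization map
$\K_1(\Delta,R)\to\K_1(\Phi,R)$.

By the theorems of H.~Bass~\cite{Bs} and L.~Vaserstein~\cite{Vas}, the map for
$\rA_{l-1}\subset\rA_l$ is bijective as soon as the stable rank $\sr(R)$ is less
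than $l$. Stability theorems for the other types were obtained by
M.~Stein~\cite{St} and E.~Plotkin (see e.\,g.~\cite{Pl}). If $\sr(R)=l$, the
linear map may have a kernel, and generators for it are given by the
prestabilization theorem of Vaserstein and W.~van der Kallen~\cite{Ka}.
S.~Sinchuk~\cite{Si} showed that the analogous kernel for $\rB_l$, $\rC_l$ or
$\rE_l$ comes from a subsystem of type $\rA$ or $\rD$. Our aim is to give a
simpler proof of this result.

Let $\Phi$ have rank $l$ and simple roots $\Pi=\{\alpha_1,\ldots,\alpha_l\}$, in
the numbering of~\cite{Bou}. Let $\Delta_r$ be the subsystem with basis
$\Pi\setminus\{\alpha_r\}$. We put $(i,j)=(l,1)$ for $\Phi=\rB_l,\rC_l$ and
$(i,j)=(1,l)$ for $\Phi=\rE_l$. Thus $\Delta_i\cap\Delta_j\subset\Delta_i$ is the
embedding $\rA_{l-2}\subset\rA_{l-1}$ in the first case and
$\rD_{l-2}\subset\rD_{l-1}$ in the second.

\begin{thm}\label{main}
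Suppose that either
\begin{enumerate}
\item $\Phi=\rB_l$ or $\rC_l$, $l\geq 3$, and $\sr(R)\leq l-1$, or
\item $\Phi=\rE_l$, $l=6,7,8$, and $\sr(R)\leq l-2$.
\end{enumerate}
Then
\begin{equation}\label{kernel}
E(\Phi,R)\cap G(\Delta_j,R)=
\bigl(E(\Delta_i,R)\cap G(\Delta_i\cap\Delta_j,R)\bigr)\cdot E(\Delta_j,R).
\end{equation}
Equivalently, in the square of stabilization maps
\[
\begin{CD}
\K_1(\Delta_i\cap\Delta_j,R) @>{\theta_1}>> \K_1(\Delta_i,R)\\
@V{\theta_2}VV @VVV\\
\K_1(\Delta_j,R) @>{\theta_1'}>> \K_1(\Phi,R)
\end{CD}
\]
the map $\theta_2$ takes $\operatorname{Ker}\theta_1$ onto
$\operatorname{Ker}\theta_1'$.
\end{thm}

This is \cite[Th.~1.2]{Si}, except that in case (2) Sinchuk imposes the bound
$l-2$ on the absolute stable rank $\asr(R)$. Since $\sr(R)\leq\asr(R)$, his
theorem follows, together with the corollaries he draws from it.

The proof in \cite{Si} rests on a factorization of Dennis--Vaserstein type. For
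$\rE_l$ its hard step is to annihilate half of the coordinates of an isotropic
unimodular vector by two unitriangular orthogonal transformations. This step
requires the absolute stable rank, and it relies on a theorem of A.~Bak,
V.~Petrov and G.~Tang \cite[Th.~1.2]{BPT}. In their later treatment of such
factorizations, which covers $\rE_6$ and $\rE_7$, Sinchuk and
A.~Smolensky~\cite{SS} replace that theorem by a direct calculation in the
orthogonal group, again under the bound on $\asr$.

We also use a factorization, but the orthogonal step disappears. The Dynkin
diagram of $\rD_{l-1}$ is the union of two chains of type $\rA_{l-2}$, and the
rank reduction trick of O.~Tavgen~\cite{Ta} lets us treat them separately. For
each chain only one coordinate has to be annihilated, which is immediate from the
definition of stable rank. The same one-line trick replaces the commutation
lemma and the rewriting into reduced form in \cite{Si}. Finally, we extract
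\eqref{kernel} from the factorization by one comparison of weights, without
passing to the Steinberg group or to the opposite roots. For $\rB_l$ and $\rC_l$
there is only one chain, and our proof is a shortened form of the argument of
Stein and Sinchuk. We quote only standard structure theory, valid over every
commutative ring.

\section{Principal notation}

A product $H_1\cdots H_n$ of subsets of a group means the set of all products
$h_1\cdots h_n$ with $h_k\in H_k$. From now on $\Phi$ is one of the root systems
of Theorem~\ref{main}, and
\[ I=\Pi\setminus\{\alpha_i\},\qquad J=\Pi\setminus\{\alpha_j\}. \]
Everything in this section is well known; see \cite{Ma,St,VP,PSV}.

\subsection{Chevalley groups and their subgroups}
Write $E=E(\Phi,R)$ and $X_\alpha=\{x_\alpha(\xi):\xi\in R\}$. Let $U^+$ and
$U^-$ be generated by the $X_\alpha$ with $\alpha\in\Phi^+$ and
$\alpha\in\Phi^-$, respectively. For $T\subseteq\Pi$ let $\Phi_T$ be the
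subsystem with basis $T$, and consider the following subgroups of $G(\Phi,R)$:
\begin{align*}
G_T&=G(\Phi_T,R), &
U_T^\pm&=\langle X_\alpha:\alpha\in\Phi^\pm\cap\Phi_T\rangle,\\
E_T&=E(\Phi_T,R), &
N_T^\pm&=\langle X_\alpha:\alpha\in\Phi^\pm\setminus\Phi_T\rangle.
\end{align*}
The group $E_T$ is generated by the $X_{\pm\alpha}$ with $\alpha\in T$. By the
Levi decomposition, $E_T$ normalizes $N_T^+$ and $N_T^-$, while
$U^\pm=N_T^\pm U_T^\pm$ and $G_T\cap N_T^+=1$. In particular,
\begin{equation}\label{levi}
U^+U^-=N_T^+N_T^-\,U_T^+U_T^-.
\end{equation}
Put $P=E_JN_J^+$. This is a subgroup of $E$ containing $U^+$, and
$P\cap G_J=E_J$.

\subsection{Representations of Chevalley groups}
Let $V$ be the Weyl module over $R$ with highest weight $\varpi=\varpi_j$ and
highest weight vector $v^+$. It is free of rank $2l+1$, $2l$, $27$, $56$, $248$
for $\rB_l$, $\rC_l$, $\rE_6$, $\rE_7$, $\rE_8$, respectively. The element
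$x_\alpha(\xi)$ acts as $\sum_{k\geq0}\xi^ke_\alpha^{(k)}$, where the divided
power $e_\alpha^{(k)}$ shifts weights by $k\alpha$. Both $G_J$ and $P$ fix $v^+$.
A vector is \emph{unimodular} if its coordinates generate the unit ideal. Every
vector in the orbit of $v^+$ is unimodular.

For $T\subseteq\Pi$ let $V_T$ be the sum of the weight submodules whose weights
lie in $\varpi+\mathbb{Z}T$. This is the Weyl module of $G_T$ with highest weight
vector $v^+$. In particular, $V_I$ is the vector representation of the classical
group $G_I$.

By a \emph{chain} we mean a sequence $T=(\beta_1,\ldots,\beta_r)$ of simple roots
with $\beta_1=\alpha_j$ which forms, in this order, a diagram of type $\rA_r$.
For a chain, $V_T=R^{r+1}$ is the natural module of $G_T=\SL(r+1,R)$. Its basis
vectors have the weights
\[ \varpi,\quad \varpi-\beta_1,\quad\ldots,\quad\varpi-\beta_1-\dots-\beta_r, \]
and $U_T^+$, $U_T^-$ are the groups of upper and lower unitriangular matrices.

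We need two facts about the stabilizer of $v^+$.

\begin{lemma}\label{stab}
\textup{(a)} If $z\in U^-$ fixes $v^+$, then $z\in P$.

\textup{(b)} If $a\in E_I$ fixes $v^+$, then $aP=bP$ for some
$b\in E_I\cap G_{I\cap J}$.
\end{lemma}

\begin{proof}
For $\alpha\in\Phi^+\setminus\Phi_J$ the vector $e_{-\alpha}v^+$ is unimodular
(cf.~\cite[Lemme~2.3]{Ma}). Indeed, if $\alpha\neq\varpi$, then
$e_\alpha e_{-\alpha}v^+=\langle\varpi,\alpha^\vee\rangle v^+=v^+$. If
$\alpha=\varpi$, this vector spans the zero weight submodule (for $\rB_l$) or is
a coroot in the adjoint module (for $\rE_8$).

Let $n=\prod x_{-\alpha}(\xi_\alpha)$ be a nontrivial element of $N_J^-$, each
root occurring once, and choose $\alpha$ of least height with $\xi_\alpha\neq0$.
The component of $nv^+$ of weight $\varpi-\alpha$ is
$\xi_\alpha e_{-\alpha}v^+\neq0$. So only the identity of $N_J^-$ fixes $v^+$.
This gives (a), because $U^-=N_J^-U_J^-$ and $U_J^-\subseteq P$.

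The Chevalley--Matsumoto decomposition \cite[Th.~1.3]{St}, for $G_I$ acting on
$V_I$, says the following. If $a\in G_I$ and the coefficient of $v^+$ in $av^+$
is $1$, then $a=n^-bn^+$ with $b\in G_{I\cap J}$ and
$n^\pm\in U_I^\pm\cap N_J^\pm$. In the situation of (b) we get
$n^-v^+=av^+=v^+$, so $n^-=1$. Hence $b=a(n^+)^{-1}\in E_I$ and $aP=bP$.
\end{proof}

\subsection{Stability conditions}
The condition $\sr(R)\leq m$ means that for every unimodular $w\in R^{m+1}$ there
are $c_1,\ldots,c_m\in R$ such that the elements $w_k+c_kw_{m+1}$,
$1\leq k\leq m$, generate the unit ideal. We use it only in the following form.

\begin{lemma}\label{column}
If $\sr(R)\leq m$ and $w\in R^{m+1}$ is unimodular, then $(yxw)_{m+1}=0$ for some
upper unitriangular matrix $x$ and lower unitriangular matrix~$y$.
\end{lemma}

\begin{proof}
Add multiples of the last coordinate to the first $m$, so that these generate
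the unit ideal. Then subtract a suitable linear combination of them from the last
coordinate.
\end{proof}

\section{Proof of the main result}

Define a number $m$ and a chain $\Gamma\subset I$ of length $m-1$ by the table
\[
\begin{array}{c|c|c|c|c}
\Phi & m & \Gamma & I\setminus\Gamma & \alpha_i\\ \hline
\rB_l,\ \rC_l & l-1 & (\alpha_1,\ldots,\alpha_{l-2}) & \alpha_{l-1} & \alpha_l\\
\rE_l & l-2 & (\alpha_l,\alpha_{l-1},\ldots,\alpha_4) & \alpha_2,\ \alpha_3 & \alpha_1
\end{array}
\]
The hypothesis of Theorem~\ref{main} now reads $\sr(R)\leq m$, and we assume it
throughout this section. The Dynkin diagrams show that
\begin{itemize}
\item[(D1)] appending any $\beta\in I\setminus\Gamma$ to $\Gamma$ gives a chain of
length $m$;
\item[(D2)] the root $\alpha_i$ is not adjacent to any root of $\Gamma$.
\end{itemize}
Put
\[ S=\{a\in E_I: av^+\in V_\Gamma\}. \]
The theorem will follow from the next factorization.

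\begin{prop}\label{factor}
One has $E=U^+U^-SP$.
\end{prop}

\begin{rem}
The use of a set like $S$ goes back to \cite{ST,St}, and part (b) of the lemma
below corresponds to \cite[Lemma~3.5(b)]{Si}. For $\rB_l$ and $\rC_l$ our $S$ is
the set used in \cite{Si}. For $\rE_l$ it is smaller: $av^+$ is allowed $l-2$
nonzero coordinates instead of $l-1$. This puts $\alpha_2$ and $\alpha_3$ on an
equal footing, so that part (a) applies to both.
\end{rem}

\begin{lemma}\label{absorb}
The inclusion $E_T\,SP\subseteq U_T^+U_T^-\,SP$ holds for
\begin{itemize}
\item[(a)] $T=\Gamma\cup\{\beta\}$, where $\beta\in I\setminus\Gamma$;
\item[(b)] $T=\{\alpha_i\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a\in S$.

(a) By (D1) we have $V_T=R^{m+1}$, and $V_\Gamma$ consists of the columns with
last coordinate $0$. For $h\in E_T$ the vector $hav^+$ lies in $V_T$ and is
unimodular. Lemma~\ref{column} gives $x\in U_T^+$ and $y\in U_T^-$ with
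$yxhav^+\in V_\Gamma$. Since $T\subseteq I$, this means that $yxha\in S$. So
$ha\in x^{-1}y^{-1}S$.

(b) Let $h\in X_{\pm\alpha_i}$. Then $h$ fixes $v^+$ because $i\neq j$, and $h$
commutes with $E_\Gamma$ by (D2). As $E_\Gamma v^+$ spans $V_\Gamma$, it follows
that $h$ fixes $av^+$. Thus $a^{-1}ha$ fixes $v^+$. It also lies in
$N_I^\pm\subseteq U^\pm$, since $a\in E_I$. Hence it belongs to $P$, by the
inclusion $U^+\subseteq P$ or by Lemma~\ref{stab}(a). So $haP=aP$ for the
generators $h$ of $E_T$, and therefore for all $h\in E_T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
We use Tavgen's trick (see \cite[Prop.~1]{Ta}, \cite[\S7]{VSS}, and
\cite[Lemma~7]{DV} for the linear case). For each $T$ from Lemma~\ref{absorb},
formula \eqref{levi} gives
\[
E_T\cdot U^+U^-SP=N_T^+N_T^-\,E_T\,SP
\subseteq N_T^+N_T^-\,U_T^+U_T^-\,SP=U^+U^-SP.
\]
These sets $T$ cover $\Pi$, so the groups $E_T$ generate $E$. Thus the subset
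$U^+U^-SP$ of $E$ is stable under left multiplication by $E$. It contains $1$, so
it equals $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The right-hand side of \eqref{kernel} is clearly contained in the left-hand side.
Conversely, let $g\in E\cap G_J$. Since $S\subseteq E_I$,
Proposition~\ref{factor} and \eqref{levi} with $T=I$ give $E=N_I^+E_IN_I^-P$.
Write
\[ g=uazp,\qquad u\in N_I^+,\quad a\in E_I,\quad z\in N_I^-,\quad p\in P. \]

We compare weights as in \cite[Th.~3.1]{St} and \cite[\S3]{Si}. The elements $g$,
$u$, $p$ fix $v^+$, so $zv^+=a^{-1}v^+\in V_I$. But $z\in N_I^-$, so all weights
occurring in $zv^+-v^+$ lie outside $\varpi+\mathbb{Z}I$. Hence both $z$ and $a$
fix $v^+$.

By Lemma~\ref{stab}, $z\in P$ and $aP=bP$ for some $b\in E_I\cap G_{I\cap J}$.
Also $a^{-1}ua\in N_I^+\subseteq P$. Therefore
\[ g=a\cdot(a^{-1}ua)\,zp\in aP=bP. \]
Thus $b^{-1}g\in P\cap G_J=E_J$, which proves \eqref{kernel}. In terms of cosets,
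the class of $b$ lies in $\operatorname{Ker}\theta_1$, and $\theta_2$ maps it to
the class of $g$.
\end{proof}

\section{Concluding remarks}

The ordinary stable rank suffices because the theorem concerns only vectors in
the \emph{elementary} orbit of $v^+$, and this orbit can be followed one
generator at a time. The orthogonal lemmas of \cite{Si,SS} also reduce vectors
that are not known in advance to lie in this orbit, which is more than is needed.
Within the stable range it was already known that the ordinary stable rank
controls injective stability for unitary groups \cite{Si2,Vo}.

Sinchuk states his factorization for the Steinberg group $\St(\Phi,R)$
\cite[Prop.~3.1]{Si}. Our proof of Proposition~\ref{factor} applies there as
well. Define $E_T$, $U_T^\pm$, $N_T^\pm$ and $P$ by the same generators, and let
$\St(\Phi,R)$ act on $V$ through $E$. The normalization and commutation
properties we used follow from the Steinberg relations. Lemmas~\ref{stab}(a)
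and~\ref{column} lift, because the two unipotent subgroups of $\St(\Phi,R)$ map
isomorphically onto $U^+$ and $U^-$. So that factorization also holds under the
hypotheses of Theorem~\ref{main}.

We have not considered relative groups, and we leave the following question open.

\begin{problem}
Can the absolute stable rank of an ideal be replaced by its stable rank in the
relative factorization \cite[Th.~1(3)]{SS}?
\end{problem}

\end{document}
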